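\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mR}{\mathcal{R}}

\begin{document}

\title{Displacement bounds for open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 57K30}
\keywords{Heegaard splitting, open book decomposition, curve complex}

\begin{abstract}
We show that if the monodromy of an open book has displacement greater than $2g+1$ in the marked arc and curve complex of a page, where $g \geq 2$, then every genus $g$ Heegaard splitting of the manifold is a stabilization of the splitting induced by the open book. Examples with displacement at least $2g-4$ show that this is optimal up to an additive constant. We deduce that an open book with Euler characteristic $\chi \leq -2$ and displacement greater than $3-2\chi$ is the unique simplest open book for its manifold, and we show that displacement $-\chi$ does not suffice.
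\end{abstract}

\maketitle

Let $M$ be a closed, connected, orientable 3-manifold with an \textit{open book decomposition} $(L,\pi)$. Thus $L$ is a link, $\pi : M \setminus L \to S^1 = \mathbf{R}/\mathbf{Z}$ is a fibration, and the closure $F_t$ of each fiber, called a \textit{page}, is a copy of a compact surface $F$ with boundary $L$. The \textit{monodromy} $\phi : F \to F$ is the identity on $\partial F$. The Euler characteristic of the open book is $\chi = \chi(F)$, and we assume $\chi < 0$ whenever we discuss the monodromy. Two open books are \textit{isotopic} if an isotopy of $M$ takes the pages of one to the pages of the other. The \textit{induced Heegaard surface} $\Sigma_L = F_0 \cup F_{1/2}$ has genus $1-\chi$.

Mark a point on each component of $\partial F$. A loop in $F$ is \textit{essential} if it neither bounds a disk nor is parallel to the boundary, and an arc is essential if it does not cut off a disk. The \textit{marked curve complex} $\mC(F)$ has a vertex for each essential loop or arc, up to isotopy avoiding the marked points, and an edge for each disjoint pair. The \textit{displacement} $d$ of the open book is the least distance in $\mC(F)$ from a vertex to its image under $\phi$.

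Johnson~\cite{jj:books} showed that an open book with $d > 8-4\chi$ is the unique open book of largest Euler characteristic for its manifold. We halve the coefficient.

\begin{Thm}
\label{mainthm}
Let $(L,\pi)$ be an open book decomposition of $M$ with Euler characteristic $\chi<0$ and displacement $d$. If $d > \max\{3-2\chi,\, 6\}$, then every open book decomposition of $M$ that is not isotopic to $(L,\pi)$ has Euler characteristic less than $\chi$.
\end{Thm}

As in~\cite{jj:books}, this rests on a statement about Heegaard splittings. Set $D(0)=3$, $D(1)=4$ and
\[ D(g) = 2g+1 \quad \text{for } g \geq 2. \]

\begin{Thm}
\label{mainthm2}
Let $(L,\pi)$ be an open book decomposition of $M$ with Euler characteristic $\chi<0$ and displacement $d$. If $d > D(g)$, then every genus $g$ Heegaard surface for $M$ is isotopic to $\Sigma_L$ or to a stabilization of $\Sigma_L$.
\end{Thm}

The model for such results is the theorem of Bachman and Schleimer~\cite{bs} for closed surface bundles, where the threshold is $2g-2$; see also Scharlemann and Tomova~\cite{st}. For open books, Johnson's threshold is $4g+4$. The best earlier one that we know is $2g+2$, due to Cengiz~\cite{cengiz}, who uses the same complex and assumes that $L$ is a knot of genus at least two. Cengiz does not treat the uniqueness of the open book. Theorem~\ref{mainthm2} lowers his constant and allows any binding.

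None of these papers determines whether the threshold has to grow at all. One might hope that some universal displacement makes an open book minimal. This is false, and the coefficient $2$ in Theorem~\ref{mainthm2} is optimal.

\begin{Thm}
\label{mainthm3}
\begin{enumerate}
\item For all $g \geq 3$ and $h \geq 1$, there is a manifold with a genus $g$ Heegaard splitting and an open book with connected binding, pages of genus $h$ and displacement $d \geq 2g-4$.
\item For all integers $\chi < \chi' \leq 0$, there is a manifold with open books of Euler characteristics $\chi$ and $\chi'$, the first of which has displacement $d \geq 1-\chi'$.
\end{enumerate}
\end{Thm}

If $2h>g$ in (1), then $\Sigma_L$ does not have minimal genus. So the best possible threshold in Theorem~\ref{mainthm2} lies between $2g-4$ and $2g+1$. Taking $\chi'=\chi+1$ in (2) shows that the best threshold in Theorem~\ref{mainthm} is at least $-\chi$. We do not determine the exact constant in the first case, and a factor of about two remains open in the second. We also do not treat the statement in~\cite{jj:books} about the isotopy subgroup of the splitting.

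\begin{Coro}
\label{maincoro}
A manifold of Heegaard genus $g$ has, up to isotopy, at most one open book with $\chi<0$ and $d > \max\{2g+1,\,6\}$.
\end{Coro}

In particular the displacements of the fibered knots in a given manifold are bounded, which is the first part of Schleimer's conjecture as stated in~\cite{cengiz}. This also follows from the statements of~\cite{jj:books}, and it is proved in~\cite{cengiz} for knots that do not induce a minimal genus splitting.

To prove Theorem~\ref{mainthm2} we label pages as lying mostly inside or mostly outside a surface, following~\cite{jj:stabs, jj:books}, and we bound $d$ by counting saddles, following~\cite{bs, jj:books, cengiz}. The two ideas are joined by an induction that gives a sign to every surface obtained from the Heegaard surface by isotopy and surgery. This is a form of thin position~\cite{gabai, hs}. It requires the saddle count only at a moment when an isotopy is about to create a simplification, and at that moment the count improves by one.

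We count saddles in Sections~\ref{tautsect} and~\ref{distsect}. Signs are constructed in Section~\ref{signsect} and applied in Section~\ref{spansect}. Section~\ref{bindsect} shows that $\Sigma_L$ determines the open book once $d>6$. The examples are built in Sections~\ref{twistsect} and~\ref{braidsect}, and the theorems are proved in Section~\ref{proofsect}.

\section{Taut surfaces}
\label{tautsect}

Let $S \subset M$ be a closed, orientable, possibly disconnected surface transverse to $L$. Its \textit{genus} is the sum of the genera of its components. The points of $S \cap L$ are \textit{punctures}, and we write $S^\circ = S \setminus L$. The displacement does not depend on the position of the marked points, so we take them off $S$. Note that essential arcs with disjoint interiors are at distance at most one, even if they share endpoints.

A page is \textit{regular} if it is transverse to $S^\circ$. Its intersection with $S$ is then a \textit{level}, whose components are \textit{leaves}. Each puncture is an endpoint of exactly one leaf in each level. A loop leaf is \textit{trivial} if it bounds a disk in its page. Pages are $\pi_1$-injective in $M \setminus L$, so a leaf that bounds a disk in $S^\circ$ is trivial.

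\begin{Def}
A leaf is \textit{active} if it is an inessential arc, or a trivial loop that does not bound a disk in $S^\circ$. A regular page is a \textit{witness} if it contains an active leaf or contains no essential leaf. The surface $S$ is \textit{taut} if no page is a witness.
\end{Def}

We call $S$ \textit{generic} if $\pi|_{S^\circ}$ is Morse with distinct critical values. We call it \textit{nearly generic} if this holds with at most one exception, which is a birth-death point or a pair of critical points with the same value. There are never critical points near the punctures.

For the rest of this section $S$ is taut and nearly generic. We ignore components that are unpunctured spheres, since all their leaves are trivial. Choose a short interval about each critical value. A \textit{piece} is a component of the part of $S^\circ$ over such an interval that contains a critical point. It is a neighborhood of a component of the critical level, and it is bounded by \textit{lower} and \textit{upper} leaves. The punctures in its closure are its \textit{ends}. We compare the leaves of a piece by projecting them into one page.

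Levels separated by a single saddle differ by a band move, so their projections can be made disjoint. A piece with two saddles is called \textit{double}, and there is at most one such piece. Moving one of its saddles slightly above the other creates a \textit{middle level} between them.

Each trivial leaf bounds a unique disk in $S^\circ$. Discard the pieces that lie in these disks. For a remaining piece $P$, let $\widehat P$ be the union of $P$ with the disks bounded by its trivial leaves, and define its \textit{weight} by
\[ w(P) = \tfrac12 \#\{\text{ends of } P\} - \chi(\widehat P). \]
This is the number of saddles of $P$ minus the number of its trivial leaves. It is $0$, $1$ or $2$, because $\widehat P$ is neither a sphere nor a disk bounded by a loop. The surfaces $\widehat P$ are disjoint, and the rest of $S^\circ$ consists of annuli and bands swept out by nontrivial leaves. Hence, on a component with genus $\gamma$ and $2n$ punctures,
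\begin{equation}
\label{weighteq}
\sum_P w(P) = 2\gamma-2+2n.
\end{equation}

\begin{Lem}
\label{piecelem}
Let $x$ and $y$ be essential leaves of a piece $P$.
\begin{enumerate}
\item If $w(P) \leq 1$, then the distance from $x$ to $y$ is at most $w(P)$.
\item If $w(P)=2$, then it is at most $3$. It is at most $2$ if a middle level has an essential leaf.
\item Suppose $w(P)=2$. If $P$ has six ends, then the lower and upper arcs at each end are at distance at most one. If $P$ has four ends, then this holds for at least one end.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $w(P)=0$, then $\widehat P$ is an annulus or a disk with two ends, and its two leaves are homotopic. If $w(P)=1$ and $P$ has one saddle, then its leaves are disjoint. Otherwise $P$ is double and has a trivial leaf, say a lower one. Move a saddle adjacent to that leaf below the other saddle. A band move with a foot on a trivial loop preserves the isotopy classes of the essential leaves already present. So each essential lower leaf appears in the middle level, which is disjoint from the upper level.

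(2) We may assume that $x$ is lower and $y$ is upper. A middle level $Z$ is disjoint from both, which proves the second statement. Suppose that $Z$ has no essential leaf. Its outermost leaves cut off a subsurface $C \supset Z$ whose components are interior disks, disks meeting $\partial F$ in an arc, and boundary collars. The lower and upper levels come from $Z$ by band moves along disjoint arcs $\beta_1$ and $\beta_2$.

Since $x$ is essential, $\beta_1$ lies outside $C$ and $x$ lies in the frontier of $C \cup N(\beta_1)$. For the same reason, either both endpoints of $\beta_1$ lie on the same interior disk, or neither lies on an interior disk. In the first case $\beta_1$ closes up to a loop $x'$ parallel to $x$. In the second it extends across $C$ to an essential arc $x'$ disjoint from $x$. Define $y'$ from $\beta_2$ in the same way.

If $x'$ and $y'$ can be made disjoint, then $x,x',y',y$ is the required path. If not, they are loops through the same disk, so $x$ and $y$ are loops that meet once. When $F$ is a one-holed torus, there are disjoint essential arcs missing $x$ and $y$ respectively. Otherwise $\partial N(x \cup y)$ is essential and misses both.

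(3) Let $G$ be the critical graph of $P$. With six ends, $G$ is a tree. Two arcs with a common endpoint in a disk neighborhood of $G$ can be given disjoint interiors.

Suppose there are four ends. If two of them are attached to adjacent prongs of one saddle, then the path between them through that saddle is a lower or upper leaf. It can be pushed off $G$, and hence off all the other leaves. Otherwise each saddle has two ends on opposite prongs, and two edges join the saddles. The lower and upper arcs from an end then follow different edges to the other saddle, and leave it along ends. They run together only along an initial segment and possibly a final one, so they can be separated.
\end{proof}

\section{Distance}
\label{distsect}

In the next two lemmas, $S$ is taut and nearly generic.

\begin{Lem}
\label{arclem}
Suppose a component $S_0$ of $S$ has genus $\gamma$ and $2n>0$ punctures. If $n \neq 2$, then $d \leq D(\gamma)$. If $n=2$, then $d \leq 2\gamma+2$. If $n=2$ and $S_0$ has a double piece with an active leaf in a middle level, then $d \leq 2\gamma+1$.
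\end{Lem}

\begin{proof}
For a puncture $p$ of $S_0$, let $\delta_p(P)$ be the distance between the lower and upper arcs of $P$ at $p$, or zero if $p$ is not an end of $P$. Following the leaf at $p$ once around $S^1$ shows that
\[ d \leq \sum_P \delta_p(P). \]
By Lemma~\ref{piecelem}, $\delta_p(P) \leq w(P)$ for every piece except possibly one of weight two, for which $\delta_p(P) \leq w(P)+1$. When $n=1$, equation~\eqref{weighteq} therefore gives $d \leq 2\gamma+1$.

Suppose $n \geq 3$. We claim that $\sum_p \delta_p(P) \leq 4w(P)$. If $w(P) \leq 1$, then $P$ has at most four ends and the claim follows from Lemma~\ref{piecelem}(1). If $w(P)=2$ and $P$ has six ends, use part (3). If it has at most four, then some arc of $S_0$ avoids $P$ and appears in the middle level, so part (2) applies. Averaging over $p$ gives
\[ d \leq \frac{4(2\gamma-2+2n)}{2n} = 4 + \frac{4\gamma-4}{n}. \]
As $d$ is an integer, $d \leq D(\gamma)$.

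Suppose $n=2$, so that the total weight is $2\gamma+2$. If there is no double piece, any $p$ gives $d \leq 2\gamma+2$. Let $P$ be a double piece. If $w(P)>0$ and $P$ has at most two ends, choose $p$ not to be an end. If $w(P)=2$ and $P$ has four ends, choose $p$ by Lemma~\ref{piecelem}(3). In both cases $\delta_p(P)<w(P)$, so $d \leq 2\gamma+1$.

In the remaining cases any $p$ gives $d \leq 2\gamma+2$. Moreover, either $P$ was discarded, or $\widehat P$ is an annulus without ends or a disk with two or four ends. Then each middle leaf in $P$ either bounds a disk in $S^\circ$ or is parallel in $S^\circ$ to a nontrivial lower or upper leaf. So no middle leaf is active.
\end{proof}

\begin{Lem}
\label{looplem}
If $S$ is disjoint from $L$ and has genus at most $g$, then $d \leq 2g$.
\end{Lem}

\begin{proof}
The complement of the surfaces $\widehat P$ of positive weight consists of annuli and tori. In each of these, the nontrivial leaves are all essential or all peripheral in their pages. Delete those with peripheral leaves, and consider the components $R$ of what remains that contain an essential leaf.

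Each $R$ defines a connected graph, with a vertex for each piece of positive weight and an edge for each annulus; a torus without such pieces gives a circle. Put $v(R)=-\chi(R)$, the total weight of $R$. By Lemma~\ref{piecelem}, a path in the graph that passes each vertex at most once gives a path in $\mC(F)$ of length at most $v(R)$. If $R$ contains the double piece, the bound is $v(R)+1$.

Suppose some $R$ does not lift to the infinite cyclic cover of $M \setminus L$. Then its graph has an embedded cycle of nonzero degree. Start at a leaf $x$ of this cycle in a page $F_t$, and follow a lift of the cycle until it reaches time $t+1$. This takes at most one circuit, and ends at a leaf in the same level as the translate of $x$. Hence $d \leq v(R)+2 \leq 2g$.

So assume that every $R$ lifts. Let $\Delta(R)$ be the diameter in $\mC(F)$ of the set of essential leaves of a lift. We claim that
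\[ \Delta(R) \leq v(R)-1 \]
if $R$ has boundary and does not contain the double piece.

In this case every vertex is a single saddle, whose three leaves bound a pair of pants in $F$. Suppose two edges represent loops at distance $v=v(R)$. A shortest path $e_0,P_1,e_1,\dots,P_v,e_v$ between them passes through all the vertices, and the corresponding loops $c_0,\dots,c_v$ form a geodesic. Since the path is shortest, each edge joins equal or consecutive vertices, $e_0$ has both ends at $P_1$, and $e_v$ has both ends at $P_v$.

Suppose that $i$ is odd and that $P_i$ has two leaves isotopic to $c_{i-1}$, as is the case for $i=1$. Then $i<v$, and $c_i$ bounds a one-holed torus $T$ containing $c_{i-1}$. The loop $c_{i+1}$ crosses $c_{i-1}$ and misses $c_i$, so it lies in $T$. Thus the pair of pants for $P_{i+1}$ is $T$ cut along $c_{i+1}$, and the third leaf of $P_{i+1}$ is isotopic to $c_{i+1}$. That leaf is essential, so it lies on an edge. Either $i+1=v$, or this edge ends at $P_{i+2}$ and we can repeat the argument. It follows that all three leaves of every vertex lie on edges. Then $R$ is closed, and this contradiction proves the claim.

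For each $R$, the times at which it has an essential leaf have connected closure in $S^1$. These sets cover $S^1$, because $S$ is taut. Choose a minimal subcover. Where consecutive sets meet, the corresponding surfaces have disjoint essential leaves. (If they meet only at a critical value, these leaves belong to different pieces.) Therefore
\[ d \leq \sum \big(\Delta(R)+1\big), \]
summed over the subcover. Consider a component of $S$ of genus $\gamma$. If it is itself one of the surfaces $R$, it contributes at most $(2\gamma-2)+2$. Otherwise each $R$ in it contributes at most $v(R)$, except that one may contribute $v(R)+2$. The total is at most $2\gamma$ in both cases.
\end{proof}

\begin{Lem}
\label{walllem}
Let $S_u$, $u \leq 0$, be a smooth family of surfaces of genus at most $g$ transverse to $L$. Suppose that $S_0$ is taut and nearly generic, and that $S_u$ is generic and not taut for $u<0$. Then $d \leq D(g)$.
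\end{Lem}

\begin{proof}
By Lemma~\ref{looplem} we may assume that the surfaces meet $L$. Then every witness for $S_u$ contains an active leaf. For $u$ near zero, each leaf of $S_u$ is isotopic to a leaf of $S_0$, is a small trivial loop created at a birth-death point, or is a middle leaf of a double piece. Only the last kind can be active.

If the double piece lies on a component that meets $L$, then Lemma~\ref{arclem} gives $d \leq D(g)$. Otherwise it lies on an unpunctured component, which has positive genus because it carries an active leaf. A component that meets $L$ then has genus at most $g-1$, and Lemma~\ref{arclem} gives $d \leq D(g)$ again.
\end{proof}

The next lemma appears in~\cite{cengiz} for $\chi \leq -3$; see also~\cite{jj:books}.

\begin{Lem}
\label{esslem}
If $M$ is reducible, then $d \leq 3$. If $M$ is irreducible and contains an orientable incompressible surface of genus $\gamma \geq 1$, then $d \leq 2\gamma+2$.
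\end{Lem}

\begin{proof}
Among the essential spheres, or the incompressible surfaces of genus $\gamma$, choose a generic one $S$ with the fewest punctures. The usual innermost disk and outermost arc argument shows that an active leaf would give such a surface with fewer punctures. If a regular page has no essential leaf, then $S$ misses a spine of that page. The complement of this spine is an open handlebody, which contains no such surface. So $S$ is taut, and Lemmas~\ref{arclem} and~\ref{looplem} apply.
\end{proof}

\section{Signs}
\label{signsect}

Fix a genus $g$ Heegaard splitting $(\Sigma,H^-,H^+)$ of $M$. A \textit{region} is a compact 3-dimensional submanifold $V \subset M$ whose boundary $S$ is transverse to $L$. We apply the terms of Section~\ref{tautsect} to $V$ through $S$. To \textit{surger} $V$ along a disk $E$ with $E \cap S = \partial E$ is to add to $V$, or remove from it, a regular neighborhood of $E$. Let $\mR$ be the set of regions obtained from $H^-$ by isotopies in $M$ and surgeries. Their boundaries have genus at most $g$. An isotopy through regions is called \textit{transverse}.

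\begin{Def}
A regular page is \textit{inside} $V$ if it has a spine in the interior of $V$, and \textit{outside} $V$ if it has a spine disjoint from $V$. The region is \textit{spanning} if it has both an inside page and an outside page.
\end{Def}

A regular page has no essential leaf exactly when it is inside or outside.

Let $E$ be a disk cut from a regular page by a loop leaf, a disk cut off by an arc leaf, or an annulus between a loop leaf and a component of $L$. Suppose that $E$ meets $S$ only in that leaf. Adding or removing a thin regular neighborhood $N(E)$ is called a \textit{disk move}, a \textit{bridge move} or an \textit{annulus move}, respectively. The first is a surgery and the others are isotopies in $M$, so all three preserve $\mR$. Pages that are not close to the page of $E$ change only near their boundaries.

The \textit{complexity} of $V$ is $\sum(\gamma+p)^2$, summed over the components of $S$, where $\gamma$ is the genus and $p$ is the number of punctures. A move along an active leaf lowers the complexity. The other moves preserve it, and we call them \textit{neutral}.

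\begin{Lem}
\label{signlem}
Suppose that $d>D(g)$ and that no region in $\mR$ is spanning. Then there is a function $\epsilon : \mR \to \{+,-\}$ that is invariant under transverse isotopies and under the three moves, equals $+$ on regions with an inside page, and equals $-$ on regions with an outside page.
\end{Lem}

\begin{proof}
Assume that $\epsilon$ has been defined, with these properties, on regions of complexity less than $k$. Let $V$ have complexity $k$.

We first assign values to the witnesses for $V$. An inside page has value $+$ and an outside page has value $-$. If a page contains an active leaf, perform disk moves along all of its trivial loops, innermost first. Then perform a bridge move along an outermost inessential arc, if there is one. The result is a \textit{reduction} of $V$. It has complexity less than $k$, and its sign is a value of the page.

\textit{Step 1: all values for $V$ agree.} Nearby pages give the same values, so it suffices to compare values from distinct pages $F_t$ and $F_{t'}$. Since $V$ is not spanning, we may assume that the value from $F_{t'}$ comes from a reduction. If $F_t$ is inside or outside $V$, it remains so after the reduction, and the values agree.

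Suppose that both values come from reductions. Let $V^*$ be the result of all the disk moves in both pages. Disk moves in one page commute with all moves in the other. By induction, each value is therefore the sign of $V^*$ with the bridge move of that reduction applied, if there is one. If $V^*$ has complexity less than $k$, both values equal $\epsilon(V^*)$.

Otherwise all the disk moves were neutral, so both reductions include bridge moves, along disks $E \subset F_t$ and $E' \subset F_{t'}$. Let $U$ and $U'$ be the results of applying these to $V^*$. Both have complexity less than $k$. The arcs $\sigma = E \cap L$ and $\sigma' = E' \cap L$ are closures of components of $L \setminus S$, and there are four cases.

If $\sigma \cap \sigma' = \emptyset$, the two moves commute, so $U$ and $U'$ lead by bridge moves to the same region.

If $\sigma=\sigma'$, then what is left of $E'$ defines a disk move on $U$, and what is left of $E$ defines a disk move on $U'$. Both give $V^*$ with $N(E \cup E')$ added or removed.

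If $\sigma$ and $\sigma'$ share exactly one endpoint, then $E$ and $E'$ are a cancelling pair of bridge disks. Their union has a ball neighborhood that meets the surface in a disk and meets $L$ in an unknotted zigzag. Either move straightens the zigzag, so $U$ and $U'$ are transversely isotopic.

Finally, suppose they share both endpoints, so that $\sigma \cup \sigma'$ is a component of $L$. (This is the one-bridge annulus of~\cite{jj:books}.) Say $E \subset V^*$, so that $U = V^* \setminus N(E)$ and $U' = V^* \cup N(E')$. For the region $U$, the disk $E'$ has become an annulus in $F_{t'}$. The annulus move along it gives $U'$ with the ball $N(E) \setminus N(L)$ removed. This ball misses $L$ and meets $\partial U'$ in a disk, so the result is transversely isotopic to $U'$.

In each case $\epsilon(U)=\epsilon(U')$ by induction.

\textit{Step 2: transverse isotopy.} A witness persists, with the same value, under small perturbations of $V$. By Cerf's theorem~\cite{cerf}, two transversely isotopic generic regions are joined by a path of nearly generic regions, all but finitely many of which are generic. Suppose the first region has a witness. If the path contained a taut region, then Lemma~\ref{walllem} applied at the first such region would give $d \leq D(g)$. So every region on the path has a witness, and the value is constant.

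Thus in a transverse isotopy class either no region has a witness, or all generic regions have witnesses with a common value. Define $\epsilon$ to be $+$ in the first case and the common value in the second. This has the required values on regions with inside or outside pages.

\textit{Step 3: moves.} A move that is not neutral can be continued, by further moves in the same page, to a reduction of $V$. So it preserves $\epsilon$.

Consider a neutral move from $V$ to $V'$. We may take both regions to be generic. Their levels differ only by inessential loops that are not active. If one region is taut then so is the other, and both have sign $+$. Otherwise some page away from the move is a witness for both. Either it is inside both or outside both, or it gives reductions of $V$ and $V'$ that differ by a move of the same kind. By induction the signs agree.
\end{proof}

\section{Spanning regions}
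\label{spansect}

\begin{Lem}
\label{spanlem}
If $d>D(g)$, then some region in $\mR$ is spanning.
\end{Lem}

\begin{proof}
If not, let $\epsilon$ be given by Lemma~\ref{signlem}. A generic isotopy in $M$ is transverse except at finitely many tangencies with $L$. Passing such a tangency is a bridge move or its inverse, up to transverse isotopy. So $\epsilon$ is invariant under all isotopies in $M$.

We can isotope $H^-$ to a thin neighborhood of a spine that misses $L$ and is transverse to $F_0$. Then $F_0$ is outside it, and the sign is $-$. Shrinking $H^+$ instead makes $F_0$ inside, and the sign is $+$. This is a contradiction.
\end{proof}

We use the following results of Casson and Gordon~\cite{cg}. A weakly reducible Heegaard splitting of genus $g$ of a closed manifold is reducible, or else the manifold contains an incompressible surface of positive genus less than $g$. A manifold with a strongly irreducible splitting into two nontrivial compression bodies is irreducible and has incompressible boundary.

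\begin{Lem}
\label{standardlem}
Suppose some region in $\mR$ is spanning. Then $g \geq 1-\chi$. If moreover $\Sigma$ is strongly irreducible, then it is isotopic to $\Sigma_L$.
\end{Lem}

\begin{proof}
Call a connected surface a \textit{descendant} of $\Sigma$ if it is obtained by repeatedly isotoping, surgering along a disk, and passing to a component. Spines of two distinct pages are spines of the two sides of a copy of $\Sigma_L$, so their complement is $\Sigma_L \times \mathbf{R}$. Some boundary component of a spanning region separates the two ends of this product. Compress it within the product as far as possible, always keeping a component that separates the ends. The result is incompressible, and hence isotopic to $\Sigma_L$~\cite{wald2}. So $\Sigma_L$ is a descendant of $\Sigma$, and $g \geq 1-\chi$.

Now let $\Sigma$ be strongly irreducible. We claim that a descendant $R$ of positive genus is either isotopic to $\Sigma$, or is isotopic to the boundary of a handlebody $U$ of lower genus obtained by cutting $H^-$ or $H^+$ along disks. In the second case $\Sigma$ is a strongly irreducible Heegaard surface for the exterior of $U$, so that exterior is irreducible and has incompressible boundary.

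The claim follows by induction. Both sides of $R$ are irreducible, so surgery along an inessential loop gives a sphere and a surface isotopic to $R$. Surgery along an essential loop cuts $H^\pm$ in the first case, and cuts $U$ in the second.

Since $\Sigma_L$ compresses to both sides, it must be isotopic to $\Sigma$.
\end{proof}

\section{Bindings}
\label{bindsect}

The middle part of the next proof is a version of the estimate for disks in $I$-bundles in~\cite{ms}.

\begin{Lem}
\label{bindlem}
If $d>6$, then every open book whose induced Heegaard surface is isotopic to $\Sigma_L$ is isotopic to $(L,\pi)$.
\end{Lem}

\begin{proof}
After an isotopy, the binding $L'$ of the second open book lies in $\Sigma_L$ and divides it into two pages $F'_+$ and $F'_-$. Give $\Sigma_L$ a hyperbolic metric and make $L$ and $L'$ geodesic. If $L=L'$, then the open books have two pages in common. The product structures between these pages are isotopic by Waldhausen~\cite[Lemma 3.5]{wald2}, and we are done. We assume $L \neq L'$ and prove that $d \leq 6$.

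The surfaces $F_0$, $F_{1/2}$ and $F'_\pm$ all have the same area. So $L'$ meets the interiors of $F_0$ and $F_{1/2}$, and there it has essential components $x$ and $y$ respectively. Likewise $L$ meets the interior of $F'_+$. Let $\lambda$ be the closure of a component of that intersection. It is an essential arc or loop in $F'_+$.

Let $H$ be one of the handlebodies bounded by $\Sigma_L$, and identify $F_0$ and $F_{1/2}$ with $F$ through $H$. We will show that $x$ and $y$ are then at distance at most $3$. The two identifications differ by $\phi$, so this gives $d \leq 6$.

The second open book gives $H$ the structure of a product between $F'_+$ and $F'_-$. Let $\gamma \subset F'_-$ be the geodesic representative of the copy of $\lambda$, with the same endpoints if $\lambda$ is an arc. Then $\gamma$ is homotopic to $\lambda$ in $H$ but not in $\Sigma_L$. Since $F_0$ and $F_{1/2}$ are $\pi_1$-injective in $H$, the curve $\gamma$ lies in neither. So $L$ cuts it into nonempty families of essential arcs, $A$ in $F_0$ and $B$ in $F_{1/2}$. Their interiors miss $L'$. Choose the marked points away from the endpoints of all these arcs. It suffices to find $a \in A$ and $b \in B$ whose interiors can be made disjoint in $F$, for then $x,a,b,y$ is a path.

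Straighten the arcs of $A$ and $B$, fixing endpoints, in a hyperbolic metric on $F$ with geodesic boundary. The arcs within each family remain disjoint. Suppose that every arc of $A$ crosses every arc of $B$ in the interior, and choose $e \in A$ with the fewest such crossings.

Lift the projection of $\gamma$ to a path $\tilde\gamma$ in the universal cover of $F$. If $\lambda$ is an arc, then $\tilde\gamma$ has the same endpoints as a lift of $\lambda$. If $\lambda$ is a loop, then $\tilde\gamma$ stays within bounded distance of a lift of $\lambda$. No endpoint of $e$ lies in the interior of $\lambda$. Hence, whenever $\tilde\gamma$ crosses a lift of $e$, it meets that lift at another point.

Choose a minimal subpath $\omega$ that runs from an interior crossing with a lift $\tilde e$ to another point of $\tilde e$. The interior of $\omega$ has no interior crossing with a lift of $e$, since it would have to return to that lift. So $\omega$ contains no entire arc of $B$. Two geodesics meet at most once, and therefore $\omega$ consists of part of a lifted arc of $B$, a lift $\tilde a$ of an arc $a \in A$, and part of another lifted arc of $B$.

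These three segments and a subarc of $\tilde e$ form a quadrilateral. Any lifted arc of $B$ that crosses the interior of $\tilde a$ must leave the quadrilateral through the interior of that subarc. It does not account for the crossing at which $\omega$ starts. So $a$ has fewer crossings with $B$ than $e$ does, a contradiction.
\end{proof}

\section{Twisting}
\label{twistsect}

We now turn to the examples. Two curves \textit{cross} if they cannot be isotoped apart. A set of loops \textit{fills} $F$ if every essential loop or arc crosses one of them. Write $T_c$ for the Dehn twist about $c$.

We recall some facts about annular projections in a closed surface of genus at least two~\cite{mm}. If loops $u$ and $v$ cross a loop $c$, let $d_c(u,v)$ be the diameter of their projections to the annulus about $c$. This satisfies the triangle inequality. It is at most $2$ if $u$ and $v$ are disjoint, and $d_c(u,T_c^n u) \geq |n|-2$. Behrstock's inequality~\cite{behr} gives a constant $B \geq 2$ such that, for pairwise crossing loops $c$, $c'$ and $v$,
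\[ \min\{d_c(v,c'),\, d_{c'}(v,c)\} \leq B. \]
We apply these facts to loops and arcs in $F$ by doubling $F$ along its boundary, so that arcs become loops. The following ping-pong argument is of a familiar kind; compare~\cite{mangahas}.

\begin{Lem}
\label{twistlem}
Let $\psi$ be an automorphism of $F$ fixing $\partial F$, and let $(c_i)_{i \in \mathbf{Z}}$ be essential loops with $c_{i+p}=\psi(c_i)$. Suppose that $c_i$ crosses $c_{i+1}$ for every $i$, and that finitely many of the $c_i$ fill $F$. Let $|n|$ be sufficiently large, and let $d$ be the displacement of
\[ \phi = T_{c_1}^n \cdots T_{c_p}^n \psi. \]
Then there are integers $b_0,\dots,b_d$ with $b_d=b_0+p$ such that, for each $j<d$, the loops $c_i$ with $b_j<i<b_{j+1}$ do not fill.
\end{Lem}

\begin{proof}
Define maps $f_i$ for $i \in \mathbf{Z}$ by $f_1=\mathrm{id}$ and $f_{i+1}=f_iT_{c_i}^n$, and set $\gamma_i=f_i(c_i)$. Then $f_{i+p}=\phi f_i\psi^{-1}$, so $\gamma_{i+p}=\phi(\gamma_i)$. The map $f_i$ takes $(c_{i-1},c_i,T_{c_i}^nc_{i+1})$ to $(\gamma_{i-1},\gamma_i,\gamma_{i+1})$. Write $d_i$ for $d_{\gamma_i}$. For large $|n|$ we then have
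\[ d_i(\gamma_{i-1},\gamma_{i+1}) > 2B+2 \quad \text{for all } i. \]
If a vertex $v$ misses $\gamma_j,\dots,\gamma_l$, then $f_j^{-1}(v)$ misses $c_j$ and so equals $f_{j+1}^{-1}(v)$. Continuing, we see that $f_j^{-1}(v)$ misses $c_j,\dots,c_l$.

Say that $v$ \textit{precedes} $i$ if $v$ crosses $\gamma_i$ and $d_i(v,\gamma_{i+1})>B$. In that case $v$ crosses $\gamma_{i+1}$, and Behrstock's inequality gives $d_{i+1}(v,\gamma_i) \leq B$. Let $v'$ be equal or adjacent to $v$. If $v'$ crosses $\gamma_{i+1}$, then $d_{i+1}(v',\gamma_i) \leq B+2$, so $v'$ precedes $i+1$. In particular $v$ itself precedes $i+1$.

Let $b(v) \in \mathbf{Z} \cup \{\pm\infty\}$ be the infimum of the integers that $v$ precedes. We have shown that if $v$ and $v'$ are adjacent, then $v'$ misses $\gamma_i$ whenever $b(v)<i<b(v')$. So the loops $c_i$ in this range do not fill. By periodicity, the loops in any infinite range do fill. Hence $b(v)$ is finite if and only if $b(v')$ is. Since $b(\gamma_0)=1$ and $\mC(F)$ is connected, $b$ is always finite. Also $b(\phi(v))=b(v)+p$. Now evaluate $b$ along a path of length $d$ from a vertex to its image.
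\end{proof}

\section{Closed braids}
\label{braidsect}

Let $\Delta$ be a large disk in $\mathbf{C}$ centered at $0$, with polar coordinates $(r,\theta)$. View $S^3$ as the union of $\Delta \times S^1$ and a solid torus with core $A$. A periodic motion of $N$ points in $\Delta$ traces out a closed braid $K$ with axis $A$. The double cover $M$ of $S^3$ branched over $K$ has an open book whose binding is the preimage of $A$. Its page $F$ is the double cover of $\Delta$ branched over $N$ points, so $\chi=2-N$.

An arc joining two of the points lifts to a loop in $F$, and the half twist about the arc lifts to the Dehn twist about the loop. If two such arcs have exactly one endpoint in common, then their lifts have odd intersection number, and so they cross. We also use the standard fact that loops in pairwise minimal position fill $F$ if their complementary regions are disks and boundary collars.

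Suppose that we interrupt a given motion $p$ times in each period, to perform a large even number of half twists about some arc. Carry these arcs back to time zero by the original motion, and let $c_i$ be their lifts, in order. The inverse of the new monodromy then has the form given in Lemma~\ref{twistlem}, with $\psi$ the inverse of the original monodromy.

\begin{Lem}
\label{exlem1}
For all $k \geq 1$ and $h \geq 1$, there is an open book with connected binding, pages of genus $h$ and $d \geq 2k$, in a manifold with a Heegaard splitting of genus $k+2$.
\end{Lem}

\begin{proof}
Take $N=2h+1$ points: $q=-\frac12$, and $x_j=j$ for $1 \leq j \leq 2h$. The page has genus $h$ and connected boundary.

One period of the motion has two stages. First $q$ travels along the negative real axis out to radius $2h+1$ and back, $k$ times. Then the other points are permuted. The points with odd index move outward through the lower half plane, each to the next odd position, except that $x_{2h-1}$ goes to $2h$. At the same time the points with even index move inward through the upper half plane, each to the previous even position, except that $x_2$ goes to $1$.

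When $q$ is at radius $j$, the points $q$ and $x_j$ divide the circle $r=j$ into an upper arc $e_j$ and a lower arc $e'_j$. On each outward trip of $q$, insert twists about
\[ e_1,\ e_3,\ e'_3,\ e_5,\ e'_5,\ \dots,\ e_{2h-1},\ e'_{2h-1}, \]
and on each inward trip insert twists about
\[ e_{2h},\ e'_{2h},\ e_{2h},\ e'_{2h},\ e_{2h-2},\ e'_{2h-2},\ \dots,\ e_2,\ e'_2. \]

\textit{The Heegaard splitting.} The twisting at radius $j$ can be done in an arbitrarily thin annulus containing only $q$ and $x_j$. Let this annulus drift radially in the direction in which $q$ is travelling. That direction is outward for odd $j$ and inward for even $j$, so it is also the direction in which $x_j$ moves in the second stage. If the annulus is thin enough, an arbitrarily small drift makes $r$ strictly monotone on both strands during the twisting.

Thus, after a small perturbation, $r|_K$ has exactly $k+1$ maxima and $k+1$ minima. There are $k$ of each on the strand $q$, together with a maximum near radius $2h$ and a minimum near radius $1$. The torus $r=\frac32$ separates the maxima from the minima. It therefore cuts $S^3$ into two solid tori, each meeting $K$ in $k+1$ boundary parallel arcs. Its preimage is a Heegaard surface with Euler characteristic $-2(k+1)$, and so with genus $k+2$.

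\textit{The displacement.} Carried back to time zero, $e_j$ is the arc from $q$ to $x_j$ in the upper half plane, and $e'_j$ is its mirror image. The loops $C_j=e_j \cup e'_j$ are nested and meet only at $q$, and $C_j$ encloses $x_1,\dots,x_{j-1}$. For $i \neq j$, the lift of $e_i$ or $e'_i$ meets the lift of $e_j$ or $e'_j$ once. For $j \geq 2$, the lifts of $e_j$ and $e'_j$ meet twice. They bound no bigon, because one side of $C_j$ contains a branch point and the other contains $\partial\Delta$. So the lifts are in pairwise minimal position, and consecutive ones cross. This includes the passage from one period to the next: the last arc is $e'_2$, and the next arc, $e_1$, is carried back through the second stage to $e_2$.

Divide the arcs of each period into $2k$ consecutive blocks. An outward block consists of the arcs of an outward trip followed by the first pair $e_{2h},e'_{2h}$. An inward block consists of the remaining arcs of an inward trip. The complementary regions of a block in $\Delta$ are a collar of $\partial\Delta$ with no branch point, and disks with at most one branch point each. So each block lifts to a set of loops that fills $F$.

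In Lemma~\ref{twistlem}, no entire block can lie strictly between $b_j$ and $b_{j+1}$. Thus $b_{j+1}$ is at most one block beyond $b_j$, and $d \geq 2k$.
\end{proof}

The same construction applies to closed bundles. Cap off the binding, which amounts to refilling the outer solid torus and adding its core to the branch set. The Heegaard surface survives and the blocks still fill. For $h \geq 2$ the proof of Lemma~\ref{twistlem} applies to the closed fiber. So the threshold $2g-2$ of~\cite{bs} cannot be lowered below $2g-4$.

\begin{Lem}
\label{exlem2}
For all $k \geq 1$ and $\ell \geq 2$, there is a manifold with open books of Euler characteristics $1-\ell$ and $1-k$, the first of which has $d \geq k$.
\end{Lem}

\begin{proof}
Place $\ell$ points $x_j$ evenly on the circle $r=1$, and one point $q$ on the circle $r=2$. In one period, let the $x_j$ rotate through the angle $2\pi/\ell$ while $q$ rotates through $2\pi k$. Then $q$ overtakes one of the $x_j$ exactly $p=k\ell-1$ times per period. Each time, insert twists about the radial segment joining the two points. The open book coming from $A$ has Euler characteristic $2-(\ell+1)=1-\ell$.

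The twisting can be done in a thin sector that drifts forward, so we may keep $\theta$ strictly increasing along all strands. Then $K$ is also a closed braid with axis $A'=\{0\} \times S^1$. The total increase in $\theta$ is $2\pi(k+1)$, so this braid has $k+1$ strands. It gives a second open book for $M$, with Euler characteristic $1-k$.

Consecutive twisting arcs have exactly one endpoint in common. Any $\ell$ consecutive arcs, carried back to the time of the first, have disjoint interiors and join $q$ to all of the $x_j$. They form a tree containing every branch point, so their lifts fill $F$. In Lemma~\ref{twistlem} we therefore have $b_{j+1}-b_j \leq \ell$. Hence $d \geq (k\ell-1)/\ell > k-1$.
\end{proof}

\section{The main theorems}
\label{proofsect}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Let $\Sigma$ be a genus $g$ Heegaard surface with $d>D(g)$. Since $D$ is increasing, we may destabilize and assume that $\Sigma$ is not stabilized. By Lemma~\ref{spanlem} there is a spanning region, so $g \geq 1-\chi \geq 2$ by Lemma~\ref{standardlem}.

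By Lemma~\ref{esslem}, $M$ is irreducible and contains no orientable incompressible surface of positive genus less than $g$. A reducible splitting of genus at least two of an irreducible manifold is stabilized, by Waldhausen's theorem~\cite{wald1}. So $\Sigma$ is irreducible, and the theorem of Casson and Gordon shows that it is strongly irreducible. By Lemma~\ref{standardlem}, $\Sigma$ is isotopic to $\Sigma_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
An open book for $M$ with Euler characteristic $\chi' \geq \chi$ induces a Heegaard surface $\Sigma'$ of genus $1-\chi'$, and
\[ D(1-\chi') \leq D(1-\chi) = 3-2\chi < d. \]
By Theorem~\ref{mainthm2}, $\Sigma'$ is isotopic to $\Sigma_L$ or to a stabilization of it. Its genus is at most that of $\Sigma_L$, so it is isotopic to $\Sigma_L$. Since $d>6$, Lemma~\ref{bindlem} shows that the two open books are isotopic.
\end{proof}

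\begin{proof}[Proof of Theorem~\ref{mainthm3}]
For (1), apply Lemma~\ref{exlem1} with $k=g-2$. For (2), apply Lemma~\ref{exlem2} with $k=1-\chi'$ and $\ell=1-\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincoro}]
Fix a Heegaard surface $\Sigma$ of minimal genus $g$. It is not stabilized, and $D(g) \leq \max\{2g+1,6\}$. By Theorem~\ref{mainthm2}, every open book as in the statement induces $\Sigma$, up to isotopy. By Lemma~\ref{bindlem}, any two of them are isotopic.
\end{proof}

\end{document}
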